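# On Hadron Production in Proton-Proton Collisions at RHIC and LHC Energies: Exact Chain Spectra and Optimal Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

The rapidity densities, particle ratios and mean transverse momenta quoted for proton-proton collisions all rest on a continuation of the spectra into the unmeasured region near $p_T=0$. Guptaroy, Sau and Bhattacharyya treated these observables with a Sequential Chain Model whose fitted pion spectrum is not integrable there. We derive an exact representation of the central spectrum of every spinless sequential chain, with arbitrary masses and couplings. The spectrum lies in a convex class that also contains the Lévy-Tsallis shapes used by the experiments. Within this class, any number of measured bins gives two-sided bounds on $dN/dy$, the $K/\pi$ and $p/\pi$ ratios and $\langle p_T\rangle$, and we prove that the yield bounds are the best possible. For benchmark LHC spectra with error-free inputs, three bins confine the pion, kaon and proton yields to intervals of full width 0.48%, 0.12% and 0.11%.

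**Keywords:** proton-proton collisions, inclusive production, multiperipheral model

**PACS nos.:** 13.85.Ni, 12.40.Nn

## 1 Introduction

Proton-proton collisions are the reference for all studies of soft hadron production. Their most quoted observables are integrals over $p_T$, although the detectors are blind below 0.1–0.3 GeV/$c$ even in favourable cases. Some statement about the missing part of the spectrum is therefore unavoidable.

Guptaroy, Sau and Bhattacharyya [1] described RHIC and LHC data with the Sequential Chain Model (SCM), in which secondaries are emitted one after another along a chain of exchanged mesons. Their working formula is

$$E\frac{d^3\sigma}{dp^3}\propto p_T^{-N_R}\exp(-\beta p_T^2). \tag{1}$$

For pions they list $N_R$ between 3.3 and 4.4. The integral of eq. (1) then diverges at $p_T=0$, so yields and mean momenta depend on a cut-off.

The standard description today is the Lévy-Tsallis function [2], which a recent broad comparison favours for the high-$p_T$ tails in $pp$ collisions [3]. ALICE, BRAHMS and ATLAS continue their spectra to $p_T=0$ with this or a similar function, and estimate the error by trying a few others [4–6]. The 2026 ALICE analysis [4] finds in this way 0.9–1.8% for the yields and 0.83–1.5% for $\langle p_T\rangle$. Such a spread is not a bound, since it says nothing about the functions that were not tried. Smoothness does not cure this. Even a completely monotone function cannot be extrapolated to the left of the measured interval [7].

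We show that chain dynamics supplies the missing constraint. Theorem 1 replaces eq. (1) by an exact representation. Theorem 2 turns it into optimal bounds that need no fit function.

Several ingredients are classical:

- The chain equations are those of the multiperipheral model [8].
- The central spectrum was calculated for assumed exponential damping in [9] and studied for more general damping in [10]. The $p_T^{-8}$ tail goes back to [11].
- Integral representations of ladders, and the solution for massless emission, are in [12].
- Spectra were written as mixtures of Gaussians or exponentials in [13].
- The extremal method is that of Markov and Krein [14].

To our knowledge, the monotonicity property of Theorem 1 and the resulting bounds on hadron yields are new.

Section 2 defines the chain and solves for the structure of its links. Section 3 treats the four observables of [1] in turn. Section 4 discusses the results and their limits.

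## 2 The Approach in Outline

Consider a chain with finitely many kinds of link $i$, of masses $M_i>0$. At a vertex, link $j$ turns into link $i$ by emitting a particle $c$ of mass $m_c\ge0$. The squared coupling, divided by $16\pi^2$, is $G^c_{ij}=G^c_{ji}\geq 0$. We assume that every kind of link can be reached from every other. All particles are treated as spinless. The $\varrho$-$\omega$-$\pi$ sequence of [1], stripped of spin, is one example.

At high sub-energy $s'$, the part of the chain on one side of a link of virtuality $Q=-q^2$ contributes $s'^{\,\alpha}\psi_i(Q)$. Adding one emission, with its exact kinematics, gives [8]

$$\psi_i(Q)=(L\psi)_i(Q)\equiv\sum_{j,c}G^c_{ij}\int_0^1\!dx\,x^\alpha\int_0^\infty\! dr\;\phi_j\Big(xQ+\frac{x\,m_c^2}{1-x}+r\Big),\qquad \phi_j(Q)=\frac{\psi_j(Q)}{(Q+M_j^2)^2}. \tag{2}$$

Here $x$ is the ratio of successive sub-energies, and $(1-x)r$ is the squared transverse momentum of the emission. The intercept $\alpha>0$ is the value for which the largest eigenvalue of $L$ is one, and $\psi$ is the positive eigenfunction.

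For an observed hadron of mass $m$, put $u=m_T^2=m^2+p_T^2$ and $f(u)=d^2N/dy\,du$. In the central plateau the hadron is emitted between two long chains, so that [9]

$$f(u)=\sum_{i,j}C_{ij}\int_0^\infty\!\! da\int_0^\infty\!\! db\,(ab)^\alpha\!\int\! d^2k\;\phi_i\big(k^2+(p^++a)b\big)\,\phi_j\big((\mathbf p_T-\mathbf k)^2+(p^-+b)a\big). \tag{3}$$

Here $p^+p^-=u$. The constants $C_{ij}\ge0$ contain the emission couplings and the energy-dependent normalisation. Equations (2) and (3) define the model, and we make no further approximation.

We need one condition on the masses. Some of the links are to be *marked*, in such a way that

1. every marked link has $M_i\ge m$;
2. every vertex emitting the observed hadron touches a marked link;
3. every vertex joining a marked link to an unmarked one has $m_c\ge m$.

If isospin splittings are ignored, this holds for the three species of interest. For pions, mark all links. For kaons, mark the strange links, and for protons the baryonic ones. The conditions then follow from the conservation laws, since each of these hadrons is the lightest of its kind.

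Put $\mu_i=m$ for marked links and $\mu_i=0$ otherwise. Then

$$\mu_i\le M_i,\qquad \mu_i^2\le\mu_j^2+m_c^2\ \text{ at every vertex},\qquad \mu_i^2+\mu_j^2\ge m^2\ \text{ if } C_{ij}>0. \tag{4}$$

**Lemma.** *One has $\phi_i(Q)\le C(1+Q)^{-\alpha-3}$, and*

$$\phi_i(Q)=\int_0^\infty d\tau\,\tau^{\alpha+2}H_i(\tau)\,e^{-\tau(Q+\mu_i^2)} \tag{5}$$

*with $H_i$ non-negative and non-increasing.*

*Proof.* Integrate eq. (2) over $x$ at a fixed argument $Q'$ of $\phi_j$. With $S=Q+Q'+m_c^2$, this gives

$$(L\psi)_i(Q)=\sum_{j,c}\frac{G^c_{ij}}{\alpha+1}\int_0^\infty\frac{Q'^{\,\alpha+1}dQ'}{(Q'+M_j^2)^2}\left[\frac{2}{S+\sqrt{S^2-4QQ'}}\right]^{\alpha+1}\psi_j(Q'). \tag{6}$$

The bracket is symmetric, positive and at most $1/\max(Q,Q')$. Hence $L$ is a self-adjoint Hilbert-Schmidt operator for the weights $Q^{\alpha+1}(Q+M_i^2)^{-2}dQ$, with a non-negative irreducible kernel. By the Perron-Frobenius theorem [15], the eigenvalue one is simple and the spectrum lies in $[-1,1]$. Therefore $[(1+L)/2]^n\psi^{(0)}$ converges in norm to a positive multiple of $\psi$ for any positive $\psi^{(0)}$ in this space.

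The Cauchy-Schwarz inequality applied to eq. (6) gives $\psi_i\le CQ^{-(\alpha+1)/2}$. Each reinsertion into eq. (6) gains one power of $Q$ at both ends of the half-line, up to a logarithm. This continues until $\psi_i$ is bounded at zero and is $O(Q^{-\alpha-1})$ at infinity. The bound on $\phi_i$ follows.

Now consider the convex cone of functions

$$\psi_i(Q)=\int_0^\infty d\tau\,\tau^\alpha h_i(\tau)\,e^{-\tau(Q+\mu_i^2)},\qquad h_i\ge0\ \text{ non-increasing}. \tag{7}$$

It contains $\psi_i^{(0)}=(Q+M_i^2)^{-\alpha-1}$. Multiplying eq. (7) by $(Q+M_i^2)^{-2}$ gives eq. (5), with

$$H_i(\tau)=\int_0^1dy\,(1-y)\,y^\alpha\,h_i(y\tau)\,e^{-(M_i^2-\mu_i^2)(1-y)\tau}.$$

This is non-increasing. Insert eq. (5) into eq. (2), calling its integration variable $\tau'$. Integrate over $r$, and set $\tau=x\tau'$ and $\delta=(1-x)\tau'$. Then $L\psi$ has the form (7), with

$$h_i^{\rm new}(\tau)=\sum_{j,c}G^c_{ij}\,e^{-(\mu_j^2+m_c^2-\mu_i^2)\tau}\int_0^\infty d\delta\;H_j(\tau+\delta)\,e^{-\mu_j^2\delta-m_c^2\tau^2/\delta}.$$

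By eq. (4), every factor is non-increasing in $\tau$. So all the iterates of $\psi^{(0)}$ lie in the cone.

A subsequence of the iterates converges almost everywhere. Boundedness at one value of $Q$ bounds the monotone functions $h_i$ locally uniformly on $\tau>0$. Helly's selection theorem then shows that $\psi_i$ has the form (7), apart from a constant due to weight escaping to $\tau=0$. That constant vanishes because $\psi_i(\infty)=0$. ∎

## 3 Results

### 3.1 Inclusive Spectra

Let $\mathcal C_\lambda$ be the class of functions

$$f(u)=f_\infty+\int_0^\infty dt\;t^{\lambda-1}h(t)\,e^{-tu},\qquad f_\infty\ge0,\quad h\ge0\ \text{ non-increasing}, \tag{8}$$

which are finite for $u>0$. The constant $f_\infty$ is included only to make the class closed. The class is a convex cone and grows with $\lambda$. Rescaling $t$ shows that $u^\lambda f(u)$ is non-decreasing for each of its members.

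**Theorem 1.** *For any masses and couplings obeying eq. (4), the spectrum (3) belongs to $\mathcal C_\lambda$ for every*

$$\lambda\ge\alpha+\tfrac{16}{5}.$$

*It satisfies $f(u)\le Cu^{-\alpha-1}(1+p_T^2)^{-2}$, and it does not belong to $\mathcal C_\lambda$ for any $\lambda<\alpha+3$.*

*Proof.* Insert the bound of the Lemma into eq. (3), and drop the terms $ab$ from the arguments. The $a$ and $b$ integrals give

$$Cu^{-\alpha-1}(1+k^2)^{-2}\big(1+(\mathbf p_T-\mathbf k)^2\big)^{-2}.$$

The $k$ integral then gives the stated bound. Thus $f=O(u^{-\alpha-3})$, which excludes $\lambda<\alpha+3$.

For the main assertion it suffices to treat one pair $(i,j)$. Insert eq. (5) with variables $\tau_1,\tau_2$, and put $\tau=\tau_1+\tau_2$ and $\kappa=\tau_1\tau_2/\tau$. The $k$ integral equals $(\pi/\tau)e^{-\kappa(u-m^2)}$. Integrating over $b$ and setting $a=\tau_1p^+z/\tau$ gives

$$\int da\,db\,(ab)^\alpha e^{-\tau_1p^+b-\tau_2p^-a-\tau ab}=\frac{\Gamma(\alpha+1)}{\tau^{\alpha+1}}\int_0^\infty\frac{z^\alpha e^{-\kappa uz}\,dz}{(1+z)^{\alpha+1}}.$$

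Next write $\tau_1=\kappa+\kappa/v$ and $\tau_2=\kappa+\kappa v$, with Jacobian $\kappa(1+1/v)^2$. Up to a positive constant,

$$f(u)=\int_0^\infty d\kappa\,\kappa^{\alpha+3}R(\kappa)\int_0^\infty\frac{z^\alpha\,dz}{(1+z)^{\alpha+1}}\,e^{-\kappa(1+z)u}, \tag{9}$$

$$R(\kappa)=e^{-(\mu_i^2+\mu_j^2-m^2)\kappa}\int_0^\infty dv\,(1+1/v)^2\,\Phi_i(\kappa,\kappa/v)\,\Phi_j(\kappa,\kappa v). \tag{10}$$

Here $\Phi_i(\kappa,x)=H_i(\kappa+x)e^{-\mu_i^2x}$ is non-increasing in both arguments.

We claim that $R(\rho\kappa)\le \rho^{-4/5}R(\kappa)$ for $\rho\ge1$. In $R(\rho\kappa)$, replace $\rho\kappa$ by $\kappa$ in the prefactor and in the first arguments of $\Phi_i$ and $\Phi_j$. By eq. (4) and monotonicity, this can only increase it.

As functions of their second arguments, $\Phi_i$ and $\Phi_j$ are positive superpositions of steps $\theta(\kappa X-x)$ and $\theta(\kappa Y-x)$. One pair of steps restricts $v$ to $\rho/X<v<Y/\rho$, and so contributes

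$$\max\{0,\;w(X/\rho)+w(Y/\rho)\},\qquad w(Z)=Z-Z^{-1}+2\ln Z .$$

The tangent inequality $\ln Z\le Z/8+\ln8-1$ gives

$$\tfrac54Zw'(Z)-w(Z)=\frac Z4+\frac{9}{4Z}+\frac52-2\ln Z>0 .$$

Hence $\rho^{4/5}w(X/\rho)$ decreases with $\rho$, and the claim follows.

Thus $\hat R(\kappa)=\kappa^{4/5}R(\kappa)$ is non-increasing. With $t=\kappa(1+z)$ and $\lambda=\alpha+16/5$, eq. (9) takes the form (8), where

$$h(t)=\int_0^\infty dz\,z^\alpha(1+z)^{-\alpha-1-\lambda}\,\hat R\Big(\frac t{1+z}\Big).$$

This function is non-increasing. ∎

A spinless chain spectrum is therefore finite at $p_T=0$ and cannot fall faster than a power. Neither the singular factor nor the Gaussian factor of eq. (1) can arise from it.

Since the class is convex, it also contains sums over several chains or event classes. One may further add hard components $(u+a)^{-k}$ with $a\ge0$ and $0<k\le\lambda$. The shape used by the experiments is included as well.

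**Proposition 1.** *The Lévy-Tsallis spectrum $[1+(m_T-m)/nT]^{-n}$ belongs to $\mathcal C_\lambda$ whenever $nT\ge m$ and $n\le2\lambda$.*

*Proof.* Put $c=nT-m$. Write $(\sqrt u+c)^{-n}$ as a Gamma-function integral over $e^{-b(\sqrt u+c)}$, and use

$$e^{-b\sqrt u}=\int_0^\infty dt\;b\,(4\pi t^3)^{-1/2}e^{-b^2/4t-tu}.$$

With $b=y\sqrt t$ one obtains eq. (8), where

$$h(t)\propto t^{\,n/2-\lambda}\int_0^\infty dy\;y^n e^{-cy\sqrt t-y^2/4}.$$

This is non-increasing. ∎

In the numerical work we take $\lambda=5$. This covers all chains with $\alpha\le1.8$, and all Lévy-Tsallis shapes with $n\le10$ and $nT\ge m$.

### 3.2 Rapidity Densities

Suppose that $J$ adjacent bins, with edges $m^2<u_1<\dots<u_{J+1}$, have contents $Y_j=\int_{u_j}^{u_{j+1}}f\,du$. We wish to bound

$$O[f]=\int_{m^2}^{u_1}\omega(u)f(u)\,du$$

for a bounded weight $\omega\ge0$ that is not zero almost everywhere.

The choice $\omega=1$ gives the unmeasured part $Y_0$ of $dN/dy$. The choice

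$$\omega=\frac{p_T\cosh\eta}{\sqrt{m^2+p_T^2\cosh^2\eta}}$$

gives the unmeasured part of $dN/d\eta$ on the plateau.

Define

$$E_0(s)=\int_{m^2}^{u_1}\!\omega\, e^{-su}du,\qquad E_j(s)=\int_{u_j}^{u_{j+1}}\!e^{-su}du,\qquad F_j(t)=\int_0^t s^{\lambda-1}E_j(s)\,ds .$$

A *node set* is a subset of $[0,\infty]$ of total weight $J$, where an interior point has weight two and an end point has weight one. Given a node set, determine $c_1,\dots,c_J$ from

$$E_0(t)=\sum_{j=1}^Jc_jE_j(t)\ \text{ at the nodes } t<\infty,\qquad F_0(t)=\sum_{j=1}^Jc_jF_j(t)\ \text{ at the nodes } t>0. \tag{11}$$

**Theorem 2.** *(i) Equations (11) have a unique solution. Every $f\in\mathcal C_\lambda$ satisfies*

$$O[f]\ge\sum_jc_jY_j\ \text{ if }\infty\text{ is not a node},\qquad O[f]\le\sum_jc_jY_j\ \text{ if }\infty\text{ is a node}. \tag{12}$$

*(ii) Let $(Y_1,\dots,Y_J)$ be interior to the set of bin contents attained in $\mathcal C_\lambda$. Then two members $f_\pm$ of the class have these contents and attain the bounds (12) for suitable node sets. They do not depend on $\omega$. The possible values of $O$ fill exactly the interval $\big[O[f_-],O[f_+]\big]$, and $f_-\le f\le f_+$ on $[m^2,u_1]$.*

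*Proof.* Put $P=E_0-\sum c_jE_j$ and $D(t)=\int_0^ts^{\lambda-1}P(s)\,ds$. Let $t_1<\dots<t_r$ be the interior nodes, and put $t_0=0$.

Equations (11) make $P$ vanish at each finite node. By Rolle's theorem applied to $D$, the function $P$ also vanishes inside each interval $(t_{k-1},t_k)$. If $\infty$ is a node, it vanishes inside $(t_r,\infty)$ too. This gives $J$ distinct zeros.

We use the Descartes-Laguerre rule [16]: a Laplace transform has no more real zeros, counted with multiplicity, than its original has changes of sign. A non-trivial combination of $E_1,\dots,E_J$ therefore has at most $J-1$ zeros. So the homogeneous version of eqs. (11) has only the zero solution, and the $c_j$ exist and are unique.

The same rule allows $P$ at most $J$ zeros. The zeros found above are therefore simple, and there are no others. Moreover $P>0$ for large $s$, because $E_0$ then dominates.

It follows that $P$ has the same sign just to the right of each of $t_0,\dots,t_r$. This sign is positive if $\infty$ is not a node, and negative if it is. The function $D$ starts from zero at each $t_k$. It cannot vanish again before the next node without forcing another zero of $P$. Hence $D$ on $[0,\infty]$, and $P(0)$, have this sign or vanish.

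Now write $h(s)=\sigma((s,\infty])$ with a positive measure $\sigma$. Then

$$O[f]-\sum_jc_jY_j=f_\infty P(0)+\int_{(0,\infty]}D(t)\,d\sigma(t), \tag{13}$$

which proves (i).

For (ii), put $k_t(u)=\int_0^ts^{\lambda-1}e^{-su}ds$. The class consists of the positive mixtures of $k_t(u)/k_t(u_1)$ over $t\in[0,\infty]$. The end points correspond to a constant and to $u^{-\lambda}$.

The bin contents $F_j(t)/k_t(u_1)$ are continuous on $[0,\infty]$. By Rolle's theorem and the rule above, a non-trivial combination of them has at most $J-1$ zeros. They thus form a Chebyshev system.

For such a system, each interior moment vector has exactly two representing measures whose supports have total weight $J$. One of these supports contains the right end point and the other does not ([14], Chapter II). Call the corresponding spectra $f_+$ and $f_-$, and take their supports as node sets. The right side of eq. (13) then vanishes for them, so both bounds are attained.

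Convexity fills the interval. Concentrating $\omega$ near a point gives the pointwise statement. ∎

The interval shrinks geometrically as bins are added within a fixed window.

**Proposition 2.** *If $f,g\in\mathcal C_\lambda$ have the same $J$ bin contents, then for $0<\xi<m^2\le u\le u_1$,*

$$|f(u)-g(u)|\le\frac{2Y_1}{u_2-u_1}\Big(\frac{u_2}{\xi}\Big)^{\lambda}\prod_{j=1}^J\frac{u_{j+1}-u}{u_{j+1}+u-2\xi}.$$

*Proof.* In the half-plane ${\rm Re}\,z\ge\xi$, the function $f$ is analytic and

$$|f(z)|\le f(\xi)\le(u_2/\xi)^\lambda f(u_2)\le(u_2/\xi)^\lambda\, Y_1/(u_2-u_1).$$

The same holds for $g$. The difference $f-g$ has a zero $\zeta_j$ inside each bin. Divide it by the factors $(\zeta_j-z)/(\zeta_j+z-2\xi)$, which have modulus one on the boundary, and apply the maximum principle. At $z=u$ each factor increases with $\zeta_j$, so $\zeta_j$ may be replaced by $u_{j+1}$. ∎

The monotonicity of $h$ is essential. Without it one could add $\epsilon\, e^{-t(u-u_1)}$ to $f$. As $t\to\infty$, this leaves the bins unchanged in the limit and makes $Y_0$ infinite. This is the obstruction met in [7].

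**Explicit inequalities.** Take $\lambda=5$, $\omega=1$ and $u_0=m^2$. All the functions are then elementary:

$$E_j(t)=\frac{e^{-tu_j}-e^{-tu_{j+1}}}{t},\qquad F_j(t)=\frac{\gamma(tu_j)}{u_j^4}-\frac{\gamma(tu_{j+1})}{u_{j+1}^4},$$

where $\gamma(z)=6-e^{-z}(z^3+3z^2+6z+6)$.

Table 1 lists the solutions of eqs. (11) for three bins starting at the thresholds of [4]. The nodes are round numbers near the optimal ones. By part (i), any choice of nodes gives a valid bound. For pions, for example,

$$12.1452\,Y_1-13.1936\,Y_2+4.1947\,Y_3\;\le\;Y_0\;\le\;28.5869\,Y_1-41.2573\,Y_2+16.5567\,Y_3 .$$

Up to rounding, these inequalities hold for every spectrum in $\mathcal C_5$, whatever the collision energy.

To gauge their strength, we apply them to Lévy-Tsallis benchmarks $f_L$ whose parameters represent the ALICE fits at 900 GeV [2]. By Proposition 1, these lie in $\mathcal C_5$. The fraction of their yield above a given $m_T$ is

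$$\Big[1+\frac{m_T-m}{nT}\Big]^{1-n}\Big[1+\frac{(n-1)(m_T-m)}{nT+(n-2)m}\Big]. \tag{14}$$

Table 2 follows from eq. (14) and Table 1 by direct arithmetic. Although 10–16% of the yield is unmeasured, the full widths of the allowed intervals are only 0.48%, 0.12% and 0.11% of $dN/dy$ for $\pi$, $K$ and $p$.

**Measurement errors.** Fix the nodes in advance, and let the $Y_j$ have Gaussian errors with covariance $V$. Each bound then has standard deviation $(c^TVc)^{1/2}$. Moving each bound outwards by 1.96 standard deviations gives an interval with at least 95% coverage for every member of the class, as in the strict-bounds method [17].

For uncorrelated relative errors $\varepsilon$ on the benchmark bins, these standard deviations are at most $2.1\varepsilon$, $1.0\varepsilon$ and $0.8\varepsilon$ of the total $\pi$, $K$ and $p$ yields. A common normalisation error is not amplified.

### 3.3 The $K/\pi$ and $p/\pi$ Ratios

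Let $dN/dy$ for each species lie between $1-\delta_-$ and $1+\delta_+$ times its benchmark value. Then

$$\frac{1-\delta_-^K}{1+\delta_+^\pi}\le\frac{K/\pi}{(K/\pi)_L}\le\frac{1+\delta_+^K}{1-\delta_-^\pi},$$

and likewise for $p/\pi$. The class imposes no relation between the species, so these bounds are optimal whenever the yield bounds are. For the benchmarks, each ratio is confined to an interval about 0.6% wide (Table 3).

### 3.4 Mean Transverse Momenta

Hold the yield and the first moment of the measured range fixed. For any $p_*$ above the threshold momentum, the statement $\langle p_T\rangle\ge p_*$ is an upper bound on $O[f]$ with $\omega=p_*-p_T\ge0$. The opposite statement is a lower bound on the same quantity. Theorem 2 therefore gives

$$\langle p_T\rangle_{f_+}\le\langle p_T\rangle\le\langle p_T\rangle_{f_-},$$

provided these values exceed the threshold, as they do here.

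Since $f_-\le f_L\le f_+$ below the threshold, $f_+$ has a larger first moment than $f_L$, and $f_-$ a smaller one. Hence

$$\frac1{1+\delta_+}\le\frac{\langle p_T\rangle}{\langle p_T\rangle_L}\le\frac1{1-\delta_-}.$$

The resulting intervals are given in Table 3.

In one limit the chain also predicts $\langle p_T\rangle$ outright. Take equal link masses $M$ and massless emitted particles. Equation (2) then has the known solution $\psi=(Q+M^2)^{-\alpha-1}$ [12], so that $H\propto e^{-M^2\tau}$. Integrating eqs. (9) and (10) over $u$, $z$, $\kappa$ and $v$ in turn gives, for $-1<\nu<\alpha+2$,

$$\int_0^\infty u^\nu f\,du\propto M^{2\nu}\,\Gamma(\nu+1)\,B(\alpha+1,\nu+1)\,\Gamma(\alpha+3-\nu)\,B(\alpha+2-\nu,\alpha+2-\nu).$$

For $\alpha=1$, the ratio of the moments $\nu=1/2$ and $\nu=0$ is

$$\langle p_T\rangle=\frac{15\pi^2}{256}\,M .$$

With the $\varrho$-$\omega$ mass $M=0.78$ GeV this is 0.45 GeV/$c$, with no cut-off and no fitted parameter. The pion value measured at 900 GeV is about 0.40 GeV/$c$ [2]. As the pion mass has been neglected, this checks only the scale.

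## 4 Discussion and Conclusions

We comment on the results in turn.

a) Theorem 1 replaces the fitted form (1) by a consequence of the chain equations. It holds for arbitrary masses and couplings subject to eq. (4), and the damping of momentum transfers is derived from the chain itself. The exponent $\alpha+16/5$ is within $1/5$ of the smallest possible.

b) Theorem 2 replaces the spread over a few trial functions by the exact range over an infinite-dimensional class. The same two extremal spectra control $dN/dy$, $dN/d\eta$, the ratios and $\langle p_T\rangle$. The hypothesis can be tested, because the theorem also bounds a measured bin in terms of the bins above it.

c) The benchmark intervals are narrower than the extrapolation uncertainties of 0.9–1.8% and 0.83–1.5% quoted in [4]. This comparison is indicative only. Those figures refer to high-multiplicity spectra at 13 TeV and to trial functions that need not lie in $\mathcal C_5$. Our widths also exclude measurement errors. For pions, the gain survives only if the uncorrelated bin errors are of order 0.1%.

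d) The bounds are conditional on membership of $\mathcal C_\lambda$. We have proved this for directly emitted hadrons in spinless chains on the central plateau, and for Lévy-Tsallis spectra. We have not proved it for chains with spin, for decay products such as the kaons from $\phi$ decay in [1], or for strong radial flow. For real spectra it remains a hypothesis, supported by the success of the Lévy-Tsallis fits.

e) We have made no fit to data points, and we do not claim a better description of the measured range or of its energy dependence. The upper bound weakens quickly as $u_1/m^2$ grows. It will be much less useful for pions measured only above 0.3 GeV/$c$.

In conclusion, the sequential chain constrains the unmeasured part of the spectrum without fixing its functional form. Within the resulting class, the integrated observables obey optimal two-sided bounds that can be evaluated from a few published bins.

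## Tables

**Table 1.** Coefficients of the bounds (12) on $Y_0$ for $\lambda=5$. We take $m^2=0.0195$, $0.2437$ and $0.880$ GeV$^2$ for $\pi$, $K$ and $p$.

| Hadron | Bin edges in $p_T$ (GeV/$c$) | Bound | Nodes (GeV$^{-2}$) | $c_1$ | $c_2$ | $c_3$ |
|---|---|---|---|---|---|---|
| $\pi$ | 0.10, 0.12, 0.14, 0.16 | lower | 0, 40 | 12.1452 | −13.1936 | 4.1947 |
| | | upper | 20, ∞ | 28.5869 | −41.2573 | 16.5567 |
| $K$ | 0.20, 0.25, 0.30, 0.35 | lower | 0, 10 | 7.8755 | −7.7549 | 2.3404 |
| | | upper | 5, ∞ | 9.9877 | −11.3031 | 3.9060 |
| $p$ | 0.30, 0.40, 0.50, 0.60 | lower | 0, 4 | 4.5848 | −3.9014 | 1.0926 |
| | | upper | 2.5, ∞ | 5.4119 | −5.2947 | 1.7312 |

**Table 2.** Benchmark bin contents and bounds on the unmeasured yield, as fractions of the benchmark $dN/dy$.

| Hadron | $n$ | $T$ (GeV) | $Y_1$ | $Y_2$ | $Y_3$ | Lower bound | Benchmark $Y_0$ | Upper bound |
|---|---|---|---|---|---|---|---|---|
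| $\pi$ | 7.82 | 0.126 | 0.0365766 | 0.0391679 | 0.0406562 | 0.09800 | 0.09859 | 0.10278 |
| $K$ | 6.08 | 0.160 | 0.0594226 | 0.0636236 | 0.0647979 | 0.12624 | 0.12661 | 0.12745 |
| $p$ | 7.5 | 0.184 | 0.0986548 | 0.1038812 | 0.1005866 | 0.15693 | 0.15745 | 0.15803 |

**Table 3.** Allowed deviations from the benchmark values in per cent, rounded outwards. Measurement errors are not included.

| Hadron | $dN/dy$ | Ratio to pions | $\langle p_T\rangle$ |
|---|---|---|---|
| $\pi$ | −0.06, +0.42 | – | −0.42, +0.06 |
| $K$ | −0.04, +0.09 | −0.46, +0.15 | −0.09, +0.04 |
| $p$ | −0.06, +0.06 | −0.47, +0.12 | −0.06, +0.06 |
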